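\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\ml}{ml}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}

\begin{document}
\title{Minors of polyhedra without spanning trees with few leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $k\ge1$, a non-hamiltonian polyhedron in which every spanning tree has more than $k$ leaves contains a bipartite polyhedral minor whose color classes differ in size by at least $k$. This is best possible for every $k$, and the case $k=1$ amounts to the theorem of Lo and Ozeki on Herschel minors. From the case $k=2$ we deduce that there are exactly three minor-minimal polyhedra without a Hamilton path. No computer search is used.
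\end{abstract}

\sloppy

\section{Introduction}

By a theorem of Steinitz, the graphs of convex polyhedra are exactly the 3-connected planar graphs. We call these graphs \emph{polyhedral}.

Tutte~\cite{Tutte1956} showed that 4-connected planar graphs are hamiltonian. Polyhedral graphs need not be, and the simplest examples are bipartite graphs with color classes of different sizes. The smallest is the \emph{Herschel graph} $\mathfrak H$, whose classes have five and six vertices~\cite{BJ}. Ellingham, Marshall, Ozeki, and Tsuchiya~\cite{EMOT} found a $K_{2,5}$ minor in every non-hamiltonian polyhedral graph, and Ding and Marshall~\cite{DM} found an $\mathfrak H$ minor in every non-hamiltonian plane triangulation. The following theorem contains both results.

\begin{theorem}[Lo and Ozeki~\cite{LO}]\label{thm:LO}
A polyhedral graph with no $\mathfrak H$ minor is hamiltonian.
\end{theorem}

Lo then removed the planarity assumption, as conjectured in~\cite{DM}. Here $\mathfrak Q^+$ is the cube with one vertex duplicated.

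\begin{theorem}[Lo~\cite{Lo}]\label{thm:Lo}
A $3$-connected graph with none of $K_{3,4}$, $\mathfrak Q^+$, $\mathfrak H$ as a minor is hamiltonian.
\end{theorem}

So a failure of hamiltonicity, whatever its cause, is visible as an imbalance in some bipartite minor. However, neither theorem distinguishes a graph that is nearly hamiltonian from one that is far from it. A standard measure of this distance is the \emph{minimum leaf number} $\ml(G)$, which is $1$ if $G$ is hamiltonian and otherwise is the least number of leaves in a spanning tree of $G$. Thus $G$ is \emph{traceable}, that is, has a Hamilton path, if and only if $\ml(G)\le2$.

\begin{question}\label{que}
Which minors are forced in a polyhedral graph $G$ with $\ml(G)>k$? In particular, which are forced in a non-traceable polyhedral graph?
\end{question}

Call a bipartite polyhedral graph with color classes $W$ and $B$ a \emph{$k$-obstruction} if every vertex of $W$ has degree $3$ and $|W|\ge|B|+k$. A count of edges shows that a $k$-obstruction has minimum leaf number greater than $k$. Our main theorem says that, up to minors, there are no other examples.

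\begin{theorem}\label{thm:main}
Let $k\ge1$. Every polyhedral graph $G$ with $\ml(G)>k$ contains a $k$-obstruction as a minor.
\end{theorem}

It follows that several different conditions lead to the same minimal graphs.

\begin{corollary}\label{cor:same}
For $k\ge2$, the minor-minimal polyhedral graphs are the same for each of the following properties:
\begin{enumerate}
\item[(i)] every spanning tree has more than $k$ leaves;
\item[(ii)] at least $k$ disjoint paths are needed to cover the vertices;
\item[(iii)] every matching misses at least $k$ vertices.
\end{enumerate}
\end{corollary}

The \emph{radial graph} of a plane triangulation is its vertex--face incidence graph. If the triangulation has $k+4$ vertices, then its radial graph is a $k$-obstruction; for $k=1$ it is $\mathfrak H$. These graphs attain all three bounds below. The cases $k=1$ and $k=2$ are due to Barnette and Jucovi\v c~\cite{BJ} and to Goodey~\cite{Goodey}, respectively; see~\cite{NOO} for a related bound on spanning trees of maximum degree $3$.

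\begin{corollary}\label{cor:count}
A polyhedral graph $G$ with $\ml(G)>k\ge1$ has at least $3k+8$ vertices, $6k+12$ edges, and $3k+6$ faces.
\end{corollary}

For $k\le2$ we determine the minimal graphs. Let $\mathfrak R_1$ and $\mathfrak R_2$ be the radial graphs of the two triangulations on six vertices; one of them is the rhombic dodecahedron. Let $\Theta$ be the cube with one vertex deleted. The 16-vertex graph $\mathfrak T$ is obtained from four vertices $x_1,x_2,x_3,z$ and three copies of $\Theta$ by identifying the vertices of degree $2$ in the $i$th copy with $x_i,x_{i+1},z$, where $x_4:=x_1$. It is a $2$-obstruction.

\begin{theorem}\label{thm:list}
The minor-minimal non-traceable polyhedral graphs are exactly $\mathfrak R_1$, $\mathfrak R_2$, and $\mathfrak T$.
\end{theorem}

Our proofs do not use Theorem~\ref{thm:LO}, and they give a new proof of it. They do use planarity throughout. We leave open whether the analog of Theorem~\ref{thm:main} holds for all 3-connected graphs when $k\ge2$.

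The main idea is to construct a spanning subgraph and a minor together, so that each extra edge of the subgraph adds one to the imbalance of the minor. The rerouting along a facial path in Lemma~\ref{lem:link} goes back to Tutte~\cite{Tutte1956} and Thomassen~\cite{Thomassen}. Deriving spanning paths from the absence of a rooted minor is an idea from~\cite{EMOT}. Our first reductions of a minimal graph parallel those in~\cite{DM,LO}.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The two corollaries and Theorem~\ref{thm:list} are derived in Section~\ref{sec:list}.

\section{The minimal minors of polyhedra with large leaf number}\label{sec:main}

Sections~\ref{sec:pre}--\ref{sec:four} treat plane graphs with some prescribed vertices on the outer face. Section~\ref{sec:proof} applies the results to a minor-minimal graph.

\subsection{Preliminaries}\label{sec:pre}

Graphs are finite and simple. We write $N(Y)$ for the set of neighbors of $Y$ outside $Y$, and $P(u,v)$ for the interior of the subpath of $P$ between $u$ and $v$. A vertex is \emph{cubic} if it has degree $3$ and \emph{large} if it has degree at least $4$. A \emph{$3$-fan} from $v$ to $X$ consists of three paths from $v$ to $X$ that meet only in $v$. Put $\eps(H):=|E(H)|-|V(H)|$. All inductions are on $|V(G)|+|E(G)|$.

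We use these standard facts about a polyhedral graph: two faces meet in at most a vertex or an edge; deleting a facial cycle leaves a connected graph; and deleting a 3-cut leaves exactly two components. We also need the graph form of Tutte's triangle lemma.

\begin{lemma}[\cite{Tutte1966}]\label{lem:tri}
If no edge of a triangle in a $3$-connected graph can be deleted without destroying $3$-connectivity, then two vertices of the triangle are cubic.
\end{lemma}

\begin{lemma}\label{lem:ml}
Let $G$ be polyhedral. Then $\ml(G)-1$ is the minimum of $\eps(H)$ over the connected spanning subgraphs $H$ of minimum degree at least $2$. If $B\ne\emptyset$ and $G-B$ has at least $|B|+k$ components, then $\ml(G)>k$.
\end{lemma}
\begin{proof}
We have $\eps(H)\ge0$, with equality exactly for Hamilton cycles, so for the first assertion let $G$ be non-hamiltonian. Adding an edge at each leaf of an optimal tree gives $H$ with $\eps(H)\le\ml(G)-1$. Conversely, take a spanning tree of $H$ with fewest leaves. If it has at least three, then no two are adjacent in $H$, as otherwise an exchange of edges removes a leaf. So each leaf is incident with a different one of the $\eps(H)+1$ other edges of $H$. For the second assertion, note that each component $D$ of $G-B$ is incident with at least $|V(D)|+1$ edges of $H$.
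\end{proof}

A \emph{patch} is a plane graph $G$ with a set $R$ of vertices on its outer face, the \emph{roots}, such that $|N(Y)|\ge3$ for every non-empty $Y\subseteq V(G)\setminus R$. Equivalently, every vertex outside $R$ has a 3-fan to $R$. The vertices outside $R$ are \emph{inner}. Edges on the outer face are \emph{outer}. An edge is \emph{removable} if its deletion leaves a patch. We form a plane graph $G^\omega$ by joining a new vertex $\omega$ in the outer face to all roots; this orders the roots cyclically.

For a set $Y$ of inner vertices, the vertices of $N(Y)$ are its \emph{terminals}, and $G_Y$ is the graph formed by the edges with an end in $Y$, rooted at $N(Y)$. It is a patch whenever $G-Y$ has disjoint paths from all terminals to $R$. We call $Y$ \emph{accessible} if its terminals lie on the outer face of $G-Y$. We then regard $G-Y$ as a patch with roots $R\cup N(Y)$. A connected set that meets the outer face is accessible.

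A \emph{piece} is a set of inner vertices with exactly three terminals. If $Y$ is a piece, then $G_Y$ is a patch, and $Y$ is connected since $G^\omega$ has no $K_{3,3}$ minor. A piece is \emph{trivial} if it has one vertex.

We root $\Theta$ at its three vertices of degree $2$. Let $\Lambda$ be the graph consisting of a path $r_1w_1r_2w_2r_3w_3r_4$ and a vertex adjacent to $w_1,w_2,w_3$, rooted at $r_1,\dots,r_4$. A patch \emph{contains} $\Theta$ or $\Lambda$ if it has such a minor in which its roots lie, in some order, one in each root branch set. A patch with three roots is \emph{heavy} if it contains $\Theta$, and \emph{light} otherwise. A piece $Y$ is heavy or light according as $G_Y$ is. We record three facts.
\begin{enumerate}
\item[(P1)] A piece that includes a heavy piece is heavy.
\item[(P2)] If a terminal of a non-trivial piece $Y$ has only one neighbor $a$ in $Y$, then $Y\setminus\{a\}$ is a piece, and it is heavy if and only if $Y$ is.
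\item[(P3)] If each inner terminal of a piece $Y$ has at least two neighbors outside $Y$, then $G/Y$ is a patch.
\end{enumerate}
The first two are immediate. For (P3), let $v$ be the contracted vertex and suppose that a set $S$ of inner vertices of $G/Y$ has at most two neighbors. Then $v\in N(S)$. As $S\cup\{v\}$ has at least three neighbors, $S$ contains only one terminal $t$. Now $S\setminus\{t\}$ has at most two neighbors, neither of them $v$. Hence $S=\{t\}$, contrary to the hypothesis.

Let $O$ be the outer cycle of a 2-connected patch. A \emph{pinch} is a pair of non-consecutive vertices of $O$ on a common bounded face, other than a non-adjacent pair that forms the neighborhood of a root. A closed curve through this face, the pair, and the outer face divides the other vertices into two \emph{sides}.

\begin{lemma}\label{lem:ring}
Let $G$ be a patch with three or four roots, which are pairwise non-adjacent and have degree at least $2$. Suppose that
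\begin{enumerate}
\item[(i)] every accessible piece is trivial or has terminal set $R$, and
\item[(ii)] there is no triangle $xuv$ in which $x$ is a root and each of $u,v$ is cubic or is joined to $x$ by an outer edge.
\end{enumerate}
Then $G$ is $2$-connected, and each side of a pinch contains two roots. If $S$ is a connected subgraph of the outer cycle $O$ that meets no pinch, then one component of $G-V(O)$ meets all bounded faces that meet $S$. If there is no pinch, then $O$ is induced, $G-V(O)$ is connected, and $G$ contains $\Theta$ or $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that deleting at most one vertex disconnects $G$. Every component contains a root. A component with only one root would have no inner vertex, and that root would have degree at most $1$. So some component has exactly two roots $x,x'$. Its inner vertices form an accessible piece with terminals $x,x'$ and the deleted vertex $t$. By (i) this piece is a vertex $v$. Then $N(x)=\{v,t\}$, contrary to (ii).

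Each side of a pinch $\{a,b\}$ contains a root. Suppose that one side contains only the root $x$. Its inner vertices, if any, form an accessible piece with terminals $x,a,b$, so there is at most one. If there is none, then $N(x)=\{a,b\}$ and hence $a,b$ are adjacent. If there is one, say $v$, then $x$ is also joined by an edge of $O$ to one of $a,b$, which forms a triangle with $x$ and $v$. Both cases contradict (ii).

Since no set of inner vertices has only two neighbors, a bounded face meeting $S$ meets $O$ in just a vertex, an edge, or the two edges at a root. Its other vertices form a path in $G-V(O)$, which is non-empty by (ii). Consecutive faces along $S$ share an edge, so all these paths lie in one component. If there is no pinch, take $S=O$. Each open arc of $O$ between consecutive roots then has a neighbor in this component, which yields $\Theta$ or $\Lambda$.
\end{proof}

Consider a patch with three roots, some inner vertex, and no removable edge. Its roots are non-adjacent, and adding a triangle on them gives a 3-connected graph. Hence, by Lemma~\ref{lem:tri}:
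\begin{enumerate}
\item[(P4)] In such a patch, every triangle contains two cubic inner vertices.
\end{enumerate}

\begin{lemma}\label{lem:light}
In a light patch with at least one inner vertex, any two roots are joined by a path whose interior is the set of all inner vertices.
\end{lemma}
\begin{proof}
By induction we may assume that there are at least two inner vertices and no removable edge. Suppose that $uvx$ is a triangle, where $u,v$ are inner and cubic. Put $Y=\{u,v,x\}$ if $x$ is also inner and cubic, and $Y=\{u,v\}$ otherwise. Then $Y$ is a piece, any two of its terminals are joined by a path with interior $Y$, and $G/Y$ is a light patch by (P3). So induction applies.

Otherwise $G$ has no triangle, by (P4), and hence no piece with exactly two vertices. Let $Y$ be a minimal non-trivial piece. By (P2) each terminal has at least two neighbors in $Y$. Lemma~\ref{lem:ring} shows that $G_Y$ is heavy, contrary to (P1).
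\end{proof}

\begin{lemma}\label{lem:contract}
If $Y$ is a maximal light piece of a patch $G$, then $G/Y$ is a patch. Every spanning subgraph of $G/Y$ in which the contracted vertex has degree at least $2$ has a subdivision that spans $G$.
\end{lemma}
\begin{proof}
By (P2), an inner terminal with only one neighbor outside $Y$ could be added to $Y$. So (P3) applies. Replace two edges at the contracted vertex by a path from Lemma~\ref{lem:light}, and keep the third edge if it is present.
\end{proof}

\subsection{Patches with linked roots}\label{sec:link}

A \emph{solution} of a graph $G$ with root set $R$ is a pair $(H,K)$ with the following properties.
\begin{enumerate}
\item[(S1)] $H$ is a spanning subgraph of $G$, every inner vertex has degree at least $2$ in $H$, and every component of $H$ contains a root.
\item[(S2)] $K$ is a minor of $G$ with specified branch sets, which together contain $R$. We call its vertices \emph{nodes}, and \emph{root nodes} if their branch sets meet $R$. Each node is black or white, and root nodes are black. Each white node has exactly three neighbors, all black, and has a 3-fan in $K$ to the root nodes.
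\item[(S3)] $\eps(H)\le\sigma(K)$, where $\sigma(K)$ is the number of white nodes minus the number of black nodes.
\end{enumerate}
A partition $\mathcal P$ of $R$ is \emph{linked} in a graph if its classes lie in disjoint connected subgraphs, one for each class. In $K$ this refers to the nodes containing the roots, so roots from different classes must lie in different nodes. A solution \emph{respects} $\mathcal P$ if $\mathcal P$ is linked in $K$ and each class lies within a component of $H$.

For $|R|\in\{3,4\}$, we call $K$ \emph{firm} if the roots lie in distinct nodes, any two root nodes are joined by a path avoiding the other root nodes, and, when $|R|=4$, deleting any one node leaves three root nodes in a common component. With their natural colorings, $K_{1,3}$, $\Theta$, and $\Lambda$ are firm, and $\sigma$ takes the values $-2$, $-1$, and $-2$ on them.

In the situation of Lemma~\ref{lem:contract}, a solution of $G/Y$ gives a solution of $G$ with the same $K$ and with $H$ subdivided. The next two lemmas give further ways to extend solutions.

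\begin{lemma}\label{lem:glue}
Let $Y$ be a non-empty accessible set in a patch $G$ such that $G_Y$ is a patch. Let $\mathcal P$ be a partition of $R\cup N(Y)$ in which every class meets $R$ and no class contains two terminals. Let $(H',K')$ be a solution of $G-Y$ respecting $\mathcal P$. Let $(H_Y,K_Y)$ be a solution of $G_Y$ in which $K_Y$ is firm and every isolated vertex of $H_Y$ lies in $R$. Then $(H'\cup H_Y,K'\cup K_Y)$ is a solution of $G$. If $|N(Y)|=|R|$, then $K'\cup K_Y$ is firm.
\end{lemma}
\begin{proof}
In $K'\cup K_Y$, the two nodes containing a terminal are identified. A terminal outside $R$ has an edge in both $H'$ and $H_Y$, and (S1) follows. On taking the union, both $\eps$ and $\sigma$ are added and then increased by $|N(Y)|$, so (S3) holds.

Fix disjoint connected subgraphs of $K'$ for the classes. The fans of $K_Y$ extend through them. Let $c$ be a white node of $K'$ and let $T$ be a set of at most two other nodes. By Menger's theorem it suffices to join $c$ to a node meeting $R$ while avoiding $T$. We may assume that the paths of its fan in $K'$ that avoid $T$ all end at terminals. If $T$ has at most one node in $K'$, there are two such paths, and the subgraph of one of their classes avoids $T$. Otherwise $T\subseteq V(K')$ and there is at least one such path. Continue it through the firm graph $K_Y$, avoiding other terminals, to a terminal whose class has its subgraph disjoint from $T$.

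If $|N(Y)|=|R|$, then the class subgraphs join the terminals to distinct roots, so firmness is inherited from $K_Y$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $G$ be as in Lemma~\ref{lem:ring}, with no pinch and with roots $x_1,\dots,x_r$ in order on $O$. Suppose that the predecessor $c_i$ of $x_{i+1}$ on $O$ is cubic for each $i$, where indices are modulo $r$. Let $u_i$ be the predecessor of $c_i$ and $w_i$ its third neighbor. Then $G':=G-\{c_1,\dots,c_r\}$, rooted at all $x_i,u_i,w_i$, is a patch in which the partition
\[
\{x_1,u_1\},\ \dots,\ \{x_r,u_r\},\ \{w_1,\dots,w_r\}
\]
is linked. Every solution $(H',K')$ of $G'$ respecting it extends to a solution $(H,K)$ of $G$ with $H$ connected and $K$ firm.
\end{lemma}
\begin{proof}
The partition is linked by arcs of $O$ and by $G-V(O)$. Add the paths $u_ic_iw_i$ to $H'$, and add each $c_i$ to $K'$ as a white node. Both $\eps$ and $\sigma$ increase by $r$, the graph $H$ is connected, and (S1) holds. Let $K_1,\dots,K_r,K_0$ be the subgraphs of $K'$ for the classes. The node $c_i$ has a 3-fan: to $x_i$ through $K_i$, to $x_{i+1}$ directly, and to $x_{i+2}$ through $K_0$ and $c_{i+1}$.

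Suppose that a set $T$ of at most two nodes separates a white node $c$ of $K'$ from $R$. Then it separates $c$ from every $c_i\notin T$. So each path of the fan of $c$ that avoids $T$ ends at the node of $u_i$ or $w_i$ for some $c_i\in T$. In particular, some $c_i$ lies in $T$. If $T$ misses $K'$, such a path continues through $K_i$ to $x_i$, or through $K_0$ to some $c_j\notin T$. Otherwise two paths avoid $T$, ending at $u_i$ and $w_i$, and one of $K_i,K_0$ misses $T$. Both cases are contradictory, so (S2) holds.

Any two root nodes are joined through $K_0$ and two of the $c_i$. Deleting a node outside $K_0$ affects these connections for at most one root. After deleting a node of $K_0$, the roots are still joined through the $K_i$ and the $c_i$. So $K$ is firm.
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{lem:link}
Let $G$ be a patch.
\begin{enumerate}
\item[(a)] If $G$ has three roots and is heavy, then it has a solution with $H$ connected and $K$ firm.
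\item[(b)] Every partition $\mathcal P$ of $R$ that is linked in $G$ is respected by some solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume both statements for smaller patches. We prove (a) first. Suppose that deleting an edge, or contracting a non-trivial maximal light piece, gives a smaller patch. If that patch is heavy, use induction. If it is light, Lemmas~\ref{lem:light} and~\ref{lem:contract} give a spanning tree of $G$ whose leaves are roots, and this tree forms a solution with $\Theta$. So we may assume that no edge is removable and all non-trivial pieces are heavy. By (P4), there is no triangle.

Suppose that $Y$ is a non-trivial accessible piece with $N(Y)\ne R$. Three disjoint paths from $N(Y)$ to $R$ define a linked partition in $G-Y$. Apply (b) to $G-Y$, apply (a) to $G_Y$, and use Lemma~\ref{lem:glue}. If there is no such piece, then every root has degree at least $2$, by (P2). An outer edge $xv$ at a root $x$ is not removable, so $v$ lies in a piece containing no other neighbor of $x$. That piece is accessible and does not contain all inner vertices, so it is trivial and $v$ is cubic. Now Lemmas~\ref{lem:ring} and~\ref{lem:peel}, together with (b) for $G'$, prove (a).

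For (b), choose disjoint trees for the classes, all of whose leaves are roots, and let $F$ be their union. A tree that meets a piece contains two of its terminals, so at most one tree meets any piece. By Lemma~\ref{lem:contract} we may therefore assume that all non-trivial pieces are heavy. We may also assume $R\neq\emptyset$.

\case{1} Some class is a single root $z$.

If $z$ is isolated, delete it and use induction. Otherwise let $zv$ be an outer edge, which we may assume is not removable. Then $v$ lies in an accessible piece $Y$ with terminals $z,a,b$. If $Y$ is trivial, let $H_Y$ consist of the path $avb$ and the vertex $z$, and let $K_Y=K_{1,3}$. If $Y$ is heavy, take $(H_Y,K_Y)$ from (a).

If $F$ meets $Y$, then deleting $Y$ splits one tree into two, containing $a$ and $b$ respectively. If not, add to $F$ two disjoint paths in $G-Y-z$ from $a$ and $b$ to their first vertices in $F$. If both end in the same tree, delete an edge of that tree between their ends. In each case we obtain disjoint trees in $G-Y$, each meeting $R$, with $z,a,b$ in different trees. Apply (b) to the partition that they define, and use Lemma~\ref{lem:glue}. At most one class of $\mathcal P$ was split, and its parts are rejoined through $H_Y$ and through the firm graph $K_Y$. So the solution respects $\mathcal P$.

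\case{2} Every class has at least two roots.

The partition is non-crossing, so some class contains two cyclically consecutive roots. Let $T$ be its tree. The face of $G^\omega$ between these roots is bounded by $\omega$ and a path of $G$; a repeated vertex would cut off a set of inner vertices. By planarity no other tree meets this path. Let $Q$ be a subpath joining two roots and having no root in its interior. We may assume $Q\subseteq T$. Closing up a path by a curve through this face shows the following.
\begin{itemize}
\item[$(*)$] If $P$ is a path with ends $q,q'$ on $Q$, then every path from $Q(q,q')$ to $R$ meets $P$.
\end{itemize}

Suppose that a non-trivial piece $Y$ meets $Q$. It is heavy and accessible. Let $q,q'$ be its first and last terminals on $Q$, let $u$ be the third terminal, and take disjoint paths from these three to $R$ in $G-Y$. By $(*)$, $u\notin V(Q)$, so $Q(q,q')\subseteq Y$. Moreover, the path from $u$ avoids $Q$. Indeed, if it first met $Q$ before $q$, say, then its initial segment, extended through $Y$ to $q'$, would block the path from $q$, by $(*)$.

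Add to $F$ the path from $u$ up to its first vertex $s$ in $F$. If $s\in V(T)$, delete the first edge of the path in $T$ from $s$ to $Q$. Then delete $Y$. We obtain disjoint trees, each meeting $R$, with $q,q',u$ in different trees. We finish by (a), (b), and Lemma~\ref{lem:glue}, as in Case~1.

So assume that no non-trivial piece meets $Q$. If $G/Q$ is a patch, apply induction and add $E(Q)$ to $H$; this changes neither $\eps$ nor $\sigma$. Otherwise some connected set $Y$ of inner vertices outside $Q$ has $N(Y)\subseteq V(Q)\cup\{u\}$ for some vertex $u$. Let $q,q'$ be its first and last neighbors on $Q$. By $(*)$, applied to a path through $Y$, the set $\{q,q',u\}$ separates $Y\cup Q(q,q')$ from $R$. Hence this union lies in a piece. It follows that $qq'$ is an edge of $Q$ and that $Y$ is a piece.

This edge is removable. Otherwise some piece $Y'$ contains $q$, say, and no other neighbor of its terminal $q'$. A path from $q$ through $Y$ to $q'$ shows that $Y'$ has a terminal in $Y$. Then $Y\cup Y'$ is a non-trivial piece meeting $Q$, a contradiction. Since $T$ can be rerouted through $Y$, we may apply induction to $G-qq'$.
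\end{proof}

\subsection{Patches with four roots}\label{sec:four}

In Lemma~\ref{lem:link}(b), two roots of the same class may share a node. For four roots we need to keep them apart. A \emph{pairing} is a partition of four roots into two pairs. By planarity, at most two pairings are linked in a patch.

\begin{lemma}\label{lem:four}
Let $G$ be a patch with four roots and no heavy piece, and let $\pi$ be a pairing linked in $G$. Then either
\begin{enumerate}
\item[(a)] the pairs of $\pi$ are joined by two disjoint paths that together span $G$, or
\item[(b)] $G$ has a solution in which $K$ is firm and each pair of $\pi$ lies within a component of $H$.
\end{enumerate}
If $G$ contains $\Lambda$, then (b) holds.
\end{lemma}
\begin{proof}
The last assertion follows from the first, since two spanning paths form a solution with $\Lambda$. Let $G$ be a smallest counterexample, with roots $x_1,\dots,x_4$ in cyclic order and $\pi=\{\{x_1,x_2\},\{x_3,x_4\}\}$.

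Every piece is trivial. Otherwise contract a non-trivial maximal piece to a vertex $v$, using Lemma~\ref{lem:contract}. The pairing remains linked, so the resulting patch must have a heavy piece. Let $Z$ be a minimal one. If $v$ is a terminal of $Z$, then it has at least two neighbors in $Z$ by (P2), and $Z\cup\{v\}$ is a heavy piece as well. So there is a heavy piece of which $v$ is not a terminal. It gives a heavy piece of $G$, a contradiction.

By Menger's theorem it follows that, for every connected set $Y$ of at least two inner vertices with four terminals, $G-Y$ has four disjoint paths from $N(Y)$ to $R$. Thus $G_Y$ is a patch, and all its pieces are trivial.

\begin{claim}\label{cla:inner}
If such a set $Y$ is accessible and $G_Y\ne G$, then $G_Y$ does not contain $\Lambda$.
\end{claim}
\begin{proof}
Two pairings are linked in $\Lambda$. If $G_Y$ contains $\Lambda$, then one of them corresponds to $\pi$ along the four paths. By minimality $G_Y$ satisfies (b) for this pairing. Apply Lemma~\ref{lem:link}(b) to $G-Y$ with the partition given by the four paths. Lemma~\ref{lem:glue} then yields (b) for $G$.
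\end{proof}

Call an edge \emph{needed} if $\pi$ is not linked after its deletion. Suppose that $e=x_1x'$ is needed. By planarity and Menger's theorem, a vertex $t$ separates $\{x_1,x_4\}$ from $\{x_2,x_3\}$ in $G-e$. In any linkage, $t$ lies on the path joining $x_3$ and $x_4$. The inner vertices other than $t$ on the side of $x_1$ have their neighbors outside that set in $\{x_1,x_4,t\}$. So there is at most one such vertex $v$, and it is adjacent to all three. If $x'=x_2$, the same holds on the other side. The path from $x_4$ to $x_3$ can then be routed through all inner vertices, which gives (a).

So no edge between roots is needed, and by minimality the roots are non-adjacent. Each root has degree at least $2$, since a root of degree $1$ could be deleted and replaced as a root by its neighbor.

\begin{claim}\label{cla:cubic}
Every outer edge at a root leads to a cubic vertex.
\end{claim}
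\begin{proof}
Suppose that an outer edge $e=xx'$ joins a root $x$ to a large vertex $x'$. We may assume that $e$ is not needed. Indeed, if $x=x_1$ and $e$ is needed, then in the notation above the degrees of $x_1$ and $x_4$ force $t\ne x_4$ and $N(x_4)=\{v,t\}$. The vertex $t$ is large, since $\{v,t\}$ is not a piece. The outer edge $x_4t$ is not needed, so we use it instead.

As all pieces are trivial, $G-e$ is a patch. By minimality it has a heavy piece $Y$, with terminals $b_1,b_2,b_3$ say. Since $Y$ is not a piece of $G$, it contains $x'$ and has $x$ as a fourth terminal in $G$. So $Y$ is accessible and $G_Y\neq G$. We show that $G_Y$ contains $\Lambda$, contrary to Claim~\ref{cla:inner}.

Take a $\Theta$ minor in $G_Y-x$ with branch sets $B_i\ni b_i$, $W_i$ $(i=1,2,3)$, and $M$, where $W_i$ is adjacent to $M$ and to both $B_j$ with $j\ne i$. Choose $B_1\cup B_2\cup B_3$ minimal, and then $D:=M\cup W_1\cup W_2\cup W_3$ maximal. Each $B_i$ is then a path from $b_i$ to a vertex $\beta_i$, and $\beta_i$ is its only vertex with a neighbor in some $W_j$ with $j\ne i$. Together with $\omega$, the minor forms a cube in the planar graph $G_Y^\omega$. In this cube, neither $M$ nor $W_i$ lies on a face containing the edge $\omega B_i$, and $M$ shares no face with $\omega$. Hence $N(D)\subseteq\{\beta_1,\beta_2,\beta_3,x\}$, and $x$ has no neighbor in $M$. As $D$ is not a piece, $x$ has a neighbor in some $W_i$, say $W_2$. The sequence $x,W_2,B_3,W_1,B_2,W_3,B_1$ and the set $M$ now form $\Lambda$.
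\end{proof}

A triangle with two cubic inner vertices would give a non-trivial piece, so Lemma~\ref{lem:ring} applies. If there is no pinch, Lemmas~\ref{lem:peel} and~\ref{lem:link} give (b). So let $\{a,b\}$ be a pinch. The pairing plays no further role, and we label the roots so that $a,x_1,x_2,b$ occur on $O$ in this order.

The arc $S$ from $x_1$ to $x_2$ meets no pinch. Such a pinch would cross $\{a,b\}$ and so lie on the same face. For its vertex $u$ in $S$, neither $\{a,u\}$ nor $\{u,b\}$ could be a pinch. The face would then contain the path $ax_1ux_2b$, and $u$ would have degree $2$.

By Lemma~\ref{lem:ring}, one component $M$ of $G-V(O)$ has neighbors in the interior of $S$, at the predecessor $c$ of $x_1$, and at the successor $c'$ of $x_2$. If $a=c$, replace $a$ by its predecessor, and if $b=c'$, replace $b$ by its successor. Since $c$ and $c'$ are cubic, the component $Y$ of $G-\{a,x_1,x_2,b\}$ containing $M$ has no root. The three open arcs between $a,x_1,x_2,b$ and the set $M$ show that $G_Y$ contains $\Lambda$. This contradicts Claim~\ref{cla:inner}.
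\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be minor-minimal among the polyhedral graphs with minimum leaf number greater than $k$. We show that $G$ is a $k$-obstruction. Deleting any edge of $G$ destroys 3-connectivity. Also $|V(G)|\ge7$, by Dirac's theorem. If $S$ is a 3-cut and $Y$ is the vertex set of a component of $G-S$, then $G_Y$ is a patch with roots $S$.

\begin{claim}\label{cla:3cut}
Each such $Y$ is trivial or heavy, and $G$ has no triangle.
\end{claim}
\begin{proof}
Otherwise choose $Y$ non-trivial, light, and maximal. Suppose that $t\in S$ has only one neighbor $t'$ outside $Y$. Then $Y\cup\{t\}$ is light by (P2). By maximality, $t'$ is the whole of the other component of $G-S$, and Lemma~\ref{lem:light} gives a Hamilton cycle. So every vertex of $S$ has at least two neighbors outside $Y$.

It follows that $G/Y$ is 3-connected. Indeed, a 2-cut would contain the contracted vertex and leave a component with exactly one vertex $t$ of $S$. That component would be $\{t\}$, which is impossible. By Lemmas~\ref{lem:ml} and~\ref{lem:light} we have $\ml(G/Y)\ge\ml(G)$, a contradiction. Finally, by Lemma~\ref{lem:tri} a triangle would give a light set $Y$ with two vertices.
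\end{proof}

A \emph{certificate} is a minor $K$ of $G$ with black and white nodes such that $\sigma(K)\ge k$, every white node has exactly three neighbors, all black, and no two white nodes are separated by at most two other nodes. Our main task is to find one. Let $\Gamma$ be the graph with four black roots $x,y,p_1,p_2$ and two white nodes, adjacent to $x,y,p_1$ and to $x,y,p_2$ respectively.

\begin{claim}\label{cla:sum}
Let $G_1,G_2$ be edge-disjoint subgraphs that together span $G$ and whose common vertices form a set $R$ of three or four roots. Let $(H_i,K_i)$ be a solution of $G_i$ in which $H_i$ has no isolated vertex. Suppose that $H_1\cup H_2$ is connected, $K_1$ is firm, and $K_2$ is firm or equal to $\Gamma$. Then $K:=K_1\cup K_2$ is a certificate.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:ml}, $\sigma(K)\ge\eps(H_1\cup H_2)\ge k$. Delete a set $T$ of at most two nodes. Every remaining white node is still joined to a root node. If $T$ has no non-root node of $K_1$, then the remaining root nodes are joined in $K_1$. If it has one, but has no non-root node of $K_2$, then they are joined in $K_2$. Otherwise $T$ has one non-root node on each side, so every remaining white node is joined to two root nodes. This suffices if $|R|=3$. It also suffices if $|R|=4$, since three root nodes lie in one component of $K_1-T$.
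\end{proof}

Suppose, for a contradiction, that $G$ has no certificate. By Lemma~\ref{lem:link}(a) and Claim~\ref{cla:sum}, no 3-cut leaves two heavy components. So by Claim~\ref{cla:3cut}:
\begin{itemize}
\item[$(\dagger)$] Every 3-cut of $G$ leaves a component with only one vertex.
\end{itemize}

No two large vertices $u,v$ are adjacent. Otherwise take a 2-cut $\{s,t\}$ of $G-uv$. The components containing $u$ and $v$ both have at least two vertices. By $(\dagger)$ for $\{u,s,t\}$, the first is $\{u,u'\}$ with $u'$ adjacent to $u,s,t$. As $u$ is large, $uu's$ is a triangle.

\begin{claim}\label{cla:girth}
$G$ has no cycle of length $4$.
\end{claim}
\begin{proof}
Such a cycle can be written $xc_1yc_2$ with $c_1,c_2$ cubic. Let $p_i$ be the third neighbor of $c_i$. We have $p_1\ne p_2$, as a 3-cut leaves only two components. If $p_1,p_2$ were on different sides of the cycle, $(\dagger)$ for $\{x,c_1,y\}$ would give a triangle. So the cycle bounds a face, and $G_1:=G-\{c_1,c_2\}$ is a patch with roots $x,p_1,y,p_2$. Its pieces are trivial by $(\dagger)$.

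If a vertex $t$ separated $\{x,y\}$ from $\{p_1,p_2\}$ in $G_1$, then $(\dagger)$ for $\{c_1,c_2,t\}$ would force $x$ and $y$ to be adjacent. So we may assume that $\{\{x,p_1\},\{y,p_2\}\}$ is linked. Apply Lemma~\ref{lem:four} and add the paths $xc_2p_2$ and $yc_1p_1$. Outcome (a) gives a Hamilton cycle. Outcome (b) gives a certificate, by Claim~\ref{cla:sum} with $K_2=\Gamma$.
\end{proof}

A \emph{separation} is a partition $(Y_1,S,Y_2)$ of $V(G)$ with no edge between $Y_1$ and $Y_2$. Its \emph{order} is $|S|$. It is \emph{cyclic} if both $G[Y_i\cup S]$ contain a cycle.

\begin{claim}\label{cla:cyclic}
$G$ has no cyclic separation of order at most $4$.
\end{claim}
\begin{proof}
Suppose that $N(Y)\subseteq S$, where $|S|\le4$ and $|Y|\le3$. As $G$ has girth at least $5$ and minimum degree at least $3$, the set $Y$ is empty, a single vertex, or two adjacent vertices with four distinct neighbors. In each case $G[Y\cup S]$ is a forest. So a cyclic separation of order at most $4$ has $|Y_1|,|Y_2|\ge4$. By $(\dagger)$ and Claim~\ref{cla:girth}, $|S|=4$ and each $G[Y_i]$ has a component adjacent to all of $S$. Hence each $G_{Y_i}$ is a patch with roots $S$ and only trivial pieces.

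Choose $Y\subseteq Y_i$ minimal with $|N(Y)|\le4$ and $|Y|\ge3$. Then $|Y|\ge4$, and four disjoint paths join $N(Y)$ to $S$. Every terminal has at least two neighbors in $Y$, since a unique neighbor could be removed from $Y$. So Lemma~\ref{lem:ring} applies to $G_Y$. A pinch together with one of its sides would induce a graph with a vertex of degree at least $3$ and at most two vertices of degree less than $2$. This graph would have a cycle, so the side would have at least four inner vertices, contrary to the choice of $Y$.

Thus $G_Y$, and hence $G_{Y_i}$, contains $\Lambda$. Choose different pairings that are linked in $G_{Y_1}$ and $G_{Y_2}$ respectively. Lemma~\ref{lem:four}(b) and Claim~\ref{cla:sum} give a certificate.
\end{proof}

\begin{claim}\label{cla:pent}
If $v_1v_2v_3v_4v_5$ bounds a face and $v_1,v_3,v_5$ are cubic, then the third neighbors of $v_1$ and $v_5$ are cubic.
\end{claim}
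\begin{proof}
Let $p_i$ be the third neighbor of $v_i$ for $i=1,3,5$, and suppose by symmetry that $p_5$ is large. Root $G_1:=G-\{v_1,v_3,v_5\}$ at $p_1,v_2,p_3,v_4$. A non-empty set $Y$ of inner vertices with at most three neighbors in $G_1$ has at most four in $G$. By Claim~\ref{cla:cyclic}, $G[Y\cup N_G(Y)]$ is a forest, so $Y$ is a single vertex or two adjacent cubic vertices. Only the large vertex $p_5$ has lost a neighbor. Hence $G_1$ is a patch whose pieces are trivial.

The faces across $v_1v_2$ and $v_3v_4$ are disjoint, since a common vertex would form a cyclic separation with $v_2$ and $v_3$. So $\{\{p_1,v_2\},\{p_3,v_4\}\}$ is linked along these faces. Apply Lemma~\ref{lem:four} and add the paths $p_1v_1v_5v_4$ and $v_2v_3p_3$. We obtain a Hamilton cycle or, taking $K_2=\Gamma$ with white branch sets $\{v_1,v_5\}$ and $\{v_3\}$, a certificate.
\end{proof}

Let $w$ be a vertex whose neighbors $c_1,\dots,c_m$, listed in either cyclic direction, are all cubic. Let $f_i$ be the face bounded by $wc_iP_ic_{i+1}$, where the path $P_i$ starts at $a_i$ and indices are modulo $m$. Let $F_i$ be the face at $c_i$ that does not contain $w$, and let $c_ia_id_i$ be a path on its boundary.

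\begin{claim}\label{cla:wheel}
At least one of $d_2,d_3$ is large.
\end{claim}
\begin{proof}
Suppose that both are cubic. Each $P_i$ has at least two vertices. For $i=2,3$, the face $F_i$ meets no $f_j$ with $j\ne i-1,i$, since a common vertex, together with $w$ and $c_i$, would separate $P_{i-1}$ from $P_i$, contrary to $(\dagger)$. Likewise, a common vertex of $F_2$ and $F_3$, together with $c_2$ and $c_3$, would separate $P_2$ from $w$ and $c_1$. So $f_1,\dots,f_m,F_2,F_3$ form a disc $\Delta$, whose interior vertices are $w,c_2,c_3$ and whose boundary is a cycle
\[
O=c_1\,X_1\,d_2\,X_2\,d_3\,X_3\,c_4\cdots X_m\,c_1 .
\]
Here $X_i=P_i$ for $i\ge3$, while for $i=1,2$ the path $X_i$ is $P_i$ continued along $F_{i+1}$.

Any two vertices of $O$ are joined inside $\Delta$ by a curve that otherwise meets $G$ in at most two of $w,c_2,c_3$. For two vertices of the same $X_i$, at most one is needed. Hence a chord of $O$, or two components of $G-V(O)$ outside $\Delta$, would give a cyclic separation of order at most $4$. So the vertices outside $\Delta$ form a connected set $M$, which contains the third neighbors $e_2,e_3$ of $d_2,d_3$.

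Let $C=\{c_1,\dots,c_m,d_2,d_3\}$. Delete $C$ and $w$, contract each $X_i$ to a root $x_i$, and make $e_2,e_3$ roots as well. The result $G'$ is a patch. Otherwise, as $M$ is connected, some connected set $Y\subseteq M\setminus\{e_2,e_3\}$ has one neighbor $u$ in $M$ and all its other neighbors on one path $X_i$. Let $q,q'$ be the first and last of these. As in the proof of Lemma~\ref{lem:link}, $\{q,q',u\}$ separates $Y\cup X_i(q,q')$ from the rest of $O$ in $G-\{w,c_2,c_3\}$. Adding $c_{i+1}$ gives a cyclic separation of order at most $4$, a contradiction.

Apply Lemma~\ref{lem:link}(b) to $G'$ with the classes $\{x_1\},\dots,\{x_m\},\{e_2,e_3\}$, obtaining $(H',K')$. Add to the edges of $H'$ the path
\[
e_3\,d_3\,X_2\,c_2\,w\,c_3\,X_3\,c_4\cdots X_m\,c_1\,X_1\,d_2\,e_2,
\]
in which $X_2$ is traversed backwards; it is a cycle if $e_2=e_3$. This gives a connected spanning subgraph $H$ of $G$ with minimum degree at least $2$. Form $K$ from $K'$ by adding $w$ as a black node and the vertices of $C$ as white nodes. Both $\eps$ and $\sigma$ increase by $m+1$, so $\sigma(K)\ge\eps(H)\ge k$.

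In $K$, the nodes $w,c_i,x_i$ form a subdivided wheel. Adding the paths $x_1d_2x_2$ and $x_2d_3x_3$, and a path from $d_2$ to $d_3$ through the subgraph for $\{e_2,e_3\}$, gives a subdivision of a 3-connected graph with $C$ among its branch vertices. Every white node of $K'$ has a 3-fan to $C$, through the edges $x_ic_i$ and $e_jd_j$. Thus $K$ is a certificate, a contradiction.
\end{proof}

Let $v_1v_2v_3v_4v_5$ bound a face, with $v_i$ cubic for $i\ne2$ and with third neighbors $p_i$. These $p_i$ are cubic by Claim~\ref{cla:pent}. All neighbors of $v_2$ are cubic, by the same claim if $v_2$ is cubic, and because large vertices are non-adjacent otherwise. Apply Claim~\ref{cla:wheel} with $w=v_2$, $c_2=v_1$, and $c_3=v_3$. Since $d_2=p_5$, the face $F$ across $v_3v_4$ contains a path $dp_3v_3v_4$ with $d$ large.

The face $F$ has length at least $6$. Otherwise it is bounded by $dp_3v_3v_4p_4$, and Claim~\ref{cla:pent} shows that $v_2$ and the neighbor of $p_3$ outside $F$ are cubic. But if $v_2$ is cubic, the preceding argument with $w=v_4$ shows that this neighbor is large. By symmetry, the same conclusions hold for the face across $v_1v_5$.

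Give each vertex $v$ the charge $2\deg(v)-6$, and each face of length $\ell$ the charge $\ell-6$. By Euler's formula the total is $-12$. Each large vertex sends $1/2$ to each incident face. Next, for each path $dpvv'$ on a face of length at least $6$, with $d$ large and $p,v,v'$ cubic, that face sends $1/4$ across $vv'$. All vertices and all faces of length at least $6$ end with non-negative charge. So do the pentagons with two large vertices. A pentagon with one large vertex receives at least $1/2+2\cdot\frac14$, and one with none receives at least $5\cdot\frac14$. Thus no final charge is negative. This contradiction shows that $G$ has a certificate.

\medskip
It remains to turn the certificate into a $k$-obstruction. From now on we use only Claim~\ref{cla:3cut} and the minimality of $G$.

\begin{claim}\label{cla:B}
There is a non-empty set $B$ such that all vertices outside $B$ are cubic and $G-B$ has at least $|B|+k$ components.
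\end{claim}
\begin{proof}
Consider the black and white colored minors $J$ of $G$ with the following properties: there are at least four white vertices, all cubic; any two are joined by three internally disjoint paths; and $\sigma(J)$ minus the number of edges with two white ends is at least $k$. A certificate is such a minor. Choose $J$ with fewest vertices.

If $J$ is not 3-connected, then some connected set $D$ of black vertices has at most two neighbors. Delete $D$, and join its neighbors if there are two. A white vertex $u\in N(D)$ has three internally disjoint paths to a white vertex outside $N(D)$. So $N(D)=\{u,u'\}$ for some $u'\ne u$, and $u$ has exactly one edge to $D\cup\{u'\}$. Hence the operation preserves all the properties, a contradiction.

Thus $J$ is polyhedral. By the last property, its set $B$ of black vertices is non-empty and $J-B$ has at least $|B|+k$ components. Lemma~\ref{lem:ml} and minimality give $J=G$.
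\end{proof}

We have $|B|\ge3$. By Lemma~\ref{lem:ml}, no proper polyhedral minor of $G$ has a \emph{scattering set}, by which we mean a non-empty set $B'$ whose deletion leaves at least $|B'|+k$ components.

Suppose that an edge $uv$ has both or neither of its ends in $B$. Then $G/uv$ has a scattering set, so $G$ has a 3-cut $\{u,v,z\}$. A 2-cut of $G-uv$ separates $u$ from $v$, and so has one vertex in each component of $G-\{u,v,z\}$. Its side not containing $z$ therefore consists of $u$ or $v$ alone. As $G$ has no triangle, suppressing the vertices of degree $2$ in $G-uv$ gives a polyhedral minor. What remains of $B$ is a scattering set of this minor, unless $\{u,v\}$ is a component of $G-B$. In particular, $B$ is independent.

In the remaining case, let $a,b$ be the other neighbors of $u$ and $a',b'$ those of $v$, with $a,a'$ in the same component of $G-\{u,v,z\}$. These are four distinct vertices of $B$, so both components contain further vertices. Contract the paths $aub$ and $a'vb'$. The result is the union of two patches with inner vertices and the same three roots, and each root has degree at least $3$. The fans in the two patches show that it is 3-connected. We have lost two vertices of $B$ and only one component, so there is still a scattering set, a contradiction.

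Hence $G$ is bipartite with color classes $B$ and $V(G)\setminus B$, and so it is a $k$-obstruction. This proves Theorem~\ref{thm:main}.\qed

\section{Non-traceable polyhedra}\label{sec:list}

We first derive the consequences that hold for general $k$, and then list the minimal graphs for $k\le2$.

\subsection{Proofs of Corollaries~\ref{cor:same} and~\ref{cor:count}}

A $k$-obstruction satisfies (iii). A cover by $j$ disjoint paths gives a matching that misses at most $j$ vertices, so (iii) implies (ii). A tree with $\ell\ge2$ leaves is covered by $\ell-1$ disjoint paths, so (ii) implies (i). By Theorem~\ref{thm:main}, a polyhedral graph satisfying (i) has a $k$-obstruction as a minor. This proves Corollary~\ref{cor:same}.

A $k$-obstruction has $3|W|$ edges, so Euler's formula gives $|W|\le2|B|-4$. Hence $|B|\ge k+4$ and $|W|\ge2k+4$. Its number of faces is $2+2|W|-|B|\ge3k+6$. The numbers of vertices, edges, and faces do not increase on passing to a minor, so Corollary~\ref{cor:count} follows.

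\subsection{Proof of Theorem~\ref{thm:list}}

Let $G$ be as in Section~\ref{sec:proof}, so that $G$ is a $k$-obstruction with color classes $W$ and $B$.

\case{1} Every face of $G$ has length $4$.

Joining the two vertices of $B$ in each face gives a simple triangulation $T$ whose radial graph is $G$. Here $|W|=2|B|-4$, so $T$ has at least $k+4$ vertices. A triangulation on at least five vertices has an edge whose contraction gives a triangulation, and the radial graph of the latter is a minor of the original one. By minimality, $T$ has exactly $k+4$ vertices.

\case{2} Some facial cycle $O$ has length at least $6$.

We show that $G$ has a $\mathfrak T$ minor. Let $x_1c_1x_2c_2x_3c_3x_4$ be a walk along $O$ with $c_i\in W$, where possibly $x_4=x_1$. Let $t_i$ be the third neighbor of $c_i$. Contracting $x_ic_ix_{i+1}$ leaves a scattering set, so it destroys 3-connectivity. Thus $G-\{x_i,c_i,x_{i+1},z_i\}$ is disconnected for some $z_i$. It follows that $\{x_i,x_{i+1},z_i\}$ is a 3-cut, and that the component $A_i$ containing $c_i$ also contains $t_i$. By Claim~\ref{cla:3cut}, $A_i$ is heavy.

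Some facial cycle passes through $x_i$ and $x_{i+1}$ and has one of its two open arcs in each component. These two vertices lie on only one common face, so this cycle is $O$. Hence $A_i\cap V(O)=\{c_i\}$ and $z_i\notin V(O)$. Therefore $D_i:=A_i\setminus\{c_i\}$ is a component of $L-z_i$, where $L:=G-V(O)$ is connected. It contains $t_i$ and neither of the other two vertices $t_j$.

Let $\{i,j,l\}=\{1,2,3\}$. The graph $L-D_i$ is connected and contains $t_j$ and $t_l$, which are separated by $z_j$. So $z_j\notin D_i$, and hence $D_i\cap D_j=\emptyset$. Thus $L-(D_1\cup D_2\cup D_3)$ is connected and contains $z_1,z_2,z_3$. Contract it to one vertex, contract the rest of $O$ so as to identify $x_4$ with $x_1$, and take a $\Theta$ minor in each $G_{A_i}$. The result is $\mathfrak T$.

\medskip
Contracting one copy of $\Theta$ in $\mathfrak T$, apart from $z$, to a single vertex shows that $\mathfrak H$ is a proper minor of $\mathfrak T$. So for $k=1$ only Case~1 occurs and $G=\mathfrak H$, which is Theorem~\ref{thm:LO}. For $k=2$, the graph $G$ is $\mathfrak R_1$, $\mathfrak R_2$, or $\mathfrak T$.

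All three graphs are non-traceable, and it remains to check that none is a minor of another. The non-isomorphic graphs $\mathfrak R_1$ and $\mathfrak R_2$ have 14 vertices and 24 edges, and all their faces have length $4$. The graph $\mathfrak T$ has 16 vertices and 27 edges, and its faces are twelve quadrilaterals and one hexagon. An $\mathfrak R_i$ minor of $\mathfrak T$ would arise by deleting one edge and contracting two. Each contraction shortens a face by at most one. So the deleted edge is not on the hexagon, and both contracted edges are. But every edge off the hexagon has a cubic end off the hexagon, which would be left with degree $2$. This proves Theorem~\ref{thm:list}.\qed

\end{document}
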